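\documentclass[onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{\textbf{A Necessary and Sufficient Condition for Global Conformal Coordinates across Spacelike Thin Shells (e.g. Black-to-White Hole and Schwarzschild-to-de Sitter Transitions)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine exactly when static, spherically symmetric spacetimes with nondegenerate horizons, joined along spacelike thin shells, admit one conformal chart that is regular at all the shells and horizons. The shells may move, and there may be infinitely many of them. We first treat static shells and give a chart in closed form, in which the metric is real-analytic across the horizons and Lipschitz across the shells. We then derive a necessary and sufficient condition for arbitrary shells. The only obstruction comes from a second horizon bounding a static region. For static shells the condition is an equality of redshifted surface gravities, and either our explicit chart is regular or no chart is. It follows that a black-to-white hole bounce with cosmological constant $\Lambda$ has a regular global conformal chart if and only if $\Lambda\le0$, whatever the masses and the motion of the shell. For $\Lambda=0$ the chart can never be regular at null infinity as well. For a de Sitter core inside a black hole with $\Lambda>0$, exactly one radius of the static shell allows a chart.
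\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sec:Intro}

Israel's junction formalism \cite{Israel} allows one to model a short period of unknown physics inside a black hole by a spacelike thin shell. The singularity is cut away, and the remaining spacetime is continued into a de Sitter phase \cite{FMM,BP} or into a white hole \cite{BY,HLY}. The operation can be repeated to give a cyclic spacetime. To follow geodesics or fields through such a spacetime, one would like a single set of double-null coordinates in which the metric is regular everywhere, \textit{i.e.} a global conformal chart.

Lin and Yeom \cite{LY} studied this problem for a static shell. They found that the transformation which makes the Penrose diagram continuous at the shell makes timelike geodesics look null at the horizons, and they concluded that a global conformal chart does not exist in general. Their argument, however, concerns one particular chart. In the revised version of Ref.~\cite{LSY}, Lin, Stojkovic and Yeom added a further transformation. For one static shell joining a Schwarzschild phase to a Schwarzschild or de Sitter phase, it gives a global chart whose metric components are regular at the horizons when defined there as limits. Related constructions exist for spacetimes with several horizons \cite{Carter,SA,Soltani,AS}, reaching $C^\infty$ regularity for the Reissner-Nordstr\"om solution \cite{AS}, and for null shells \cite{SA}. For the Schwarzschild solution alone, Hal\'a\v{c}ek and Ledvinka \cite{HL} found a chart that is analytic at both the horizon and null infinity. To our knowledge, no criterion has been given that decides whether a spacetime with spacelike shells has a global conformal chart.

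Here we give such a criterion. Our results are the following.
\begin{enumerate}
\item For any finite or infinite chain of phases and any motion of the shells, a regular global conformal chart exists if and only if conditions (C1) and (C2) of Sec.~\ref{SubSec:criterion} hold at each shell. They are void unless a static region ends at a second horizon. They reduce to Eq.~(\ref{crit_moving}) for shells of bounded motion and to Eq.~(\ref{crit_static}) for static shells.
\item For static shells, whenever a regular chart exists, the explicit chart (\ref{P_n}) is one, and it is real-analytic at every horizon. For two phases it is the elementary formula (\ref{two_phase_chart}).
\item With $\Lambda>0$, a black-to-white hole bounce has no regular chart, even for equal masses and even for a moving shell. The degeneracy of geodesics seen in Ref.~\cite{LY} is then present in every conformal chart. With $\Lambda=0$, no chart is regular at both the horizons and null infinity.
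\item In the two models of Ref.~\cite{LY}, the parameter $k$ of that work is an invariant of all regular charts. One of them draws the shell as a straight line if and only if $k=1$.
\end{enumerate}

Several ideas are borrowed. Specifying the old null coordinates as functions of the new ones follows Ref.~\cite{HL}. Working on the space of light rays is standard for plane foliations and Lorentz surfaces \cite{HR,Kulkarni}. Smyth and Weinstein \cite{SW} constructed a Lorentz surface that embeds conformally in the Minkowski plane continuously but not $C^1$; the bounces with $\Lambda>0$ turn out to behave in the same way. The comparison of two surface gravities along a family of rays is familiar from the stability of Cauchy horizons in de Sitter black holes \cite{BradyPoisson,Chambers}.

The plan of the article is as follows. Sec.~\ref{Sec:Setup} defines the spacetimes and the charts. Sec.~\ref{Sec:Static} constructs the chart for static shells and examines the geodesics in it. Sec.~\ref{Sec:Criterion} derives the criterion, and Sec.~\ref{Sec:Applications} applies it to the two transitions. Sec.~\ref{Sec:Conclusion} summarizes the results and their limits. We set $G=c=1$, and write $x\asymp y$ when $x/y$ stays between two positive constants.

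\section{The Radial Light Rays in Spacetimes Joined by Spacelike Shells}\label{Sec:Setup}

In this section, we first recall the null Kruskal-Szekeres (KS) coordinates of a single phase. We next compute how a shell relates the KS coordinates of its two sides. We then define a regular chart and reduce its construction to a problem in one variable.

\subsection{The null Kruskal-Szekeres coordinates of one phase}\label{SubSec:phase}

A \emph{phase} has the metric
\begin{equation}\label{metric}
ds^2=-f(r)dt^2+f^{-1}(r)dr^2+r^2d\Omega^2 ,
\end{equation}
where $f$ is real-analytic on an interval in which it has exactly one zero $r_h$. We assume $\kappa\equiv|f'(r_h)|/2>0$. We call the side with $f<0$ trapped and the side with $f>0$ static. Let $H(r)$ be a solution of
\begin{equation}\label{H}
\frac{H'}{H}=\frac{f'(r_h)}{f}
\end{equation}
that is analytic at $r_h$ and positive on the trapped side. It has a simple zero at $r_h$, and $H'$ never vanishes. The null KS coordinates \cite{Walker} satisfy $UV=H(r)$ and $|V/U|=e^{2\kappa t}$, and in them
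\begin{equation}\label{KS_metric}
ds^2=-N(r)\,dU dV+r^2d\Omega^2,\qquad N\equiv-\frac{f}{\kappa^2H}>0 .
\end{equation}
Both $r$ and $N$ are analytic functions of $UV$. In every phase, we take $U$ and $V$ to increase to the future and $V$ to increase to the right. Each of them may still be multiplied by a positive constant. We also write $|H|=e^{2\kappa\rho}$, so that $\rho$ is a tortoise coordinate with $|d\rho/dr|=1/|f|$.

The static side may end at infinity, at a singularity or at a regular center. A center is a hyperbola $UV=\text{const}$ inside the KS plane and needs no separate treatment. The static side may also end at another simple zero $r_c$ of $f$, such as a cosmological horizon, where $f$ is again analytic. We call this a \emph{second horizon} and define
\begin{equation}\label{hatted}
\kappa_c\equiv\frac{|f'(r_c)|}{2},\qquad \gamma\equiv\frac{\kappa_c}{\kappa},\qquad
(\hat V,\hat U)\equiv\left(-\frac{\sgn V}{|V|^{\gamma}},\,-\frac{\sgn U}{|U|^{\gamma}}\right).
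\end{equation}
Since $f'(r_c)=-\gamma f'(r_h)$, the product $\hat U\hat V=-|H|^{-\gamma}$ solves Eq.~(\ref{H}) with $r_c$ in place of $r_h$. Hence $(\hat V,\hat U)$ are the KS coordinates of the second horizon. When a second horizon is present, we include it in the phase, as the boundary $\hat U\hat V=0$ of each static region.

\subsection{Matching the light rays at a shell}\label{SubSec:matching}

We consider a chain of phases $\mathcal M_n$, where $n$ runs over a finite or infinite interval of integers. A smooth, spherical, spacelike shell joins the quadrant $U_n,V_n>0$ of $\mathcal M_n$ to the quadrant $U_{n+1},V_{n+1}<0$ of $\mathcal M_{n+1}$, and the parts beyond the shell are discarded. We assume that the shell meets every radial light ray of both quadrants, as a static shell does. When discussing a single shell, we label its past and future sides by $-$ and $+$.

Let $s$ be the proper length along the shell, increasing to the right, and let $R(s)$ be its radius. The first junction condition says that both sides agree on $s$ and $R$. The second one determines the surface stress, on which we impose no restriction. Put $F_\pm\equiv-f_\pm(R)>0$ and
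\begin{equation}\label{T}
T_\pm(s)\equiv\int_0^s\frac{\sqrt{F_\pm+R'^2}}{F_\pm}\,ds ,
\end{equation}
so that $F_\pm(T_\pm'^2-\rho_\pm'^2)=1$. Up to positive constant factors, the shell is then located at
\begin{equation}\label{shell}
\begin{aligned}
V_-&=e^{\kappa_-(\rho_-+T_-)}, &\qquad U_-&=e^{\kappa_-(\rho_--T_-)},\\
V_+&=-e^{\kappa_+(\rho_+-T_+)}, &\qquad U_+&=-e^{\kappa_+(\rho_++T_+)}.
\end{aligned}
\end{equation}
Each of these is monotonic because $T_\pm'>|\rho_\pm'|$. Eliminating $s$ gives
\begin{equation}\label{transfer}
V_+=A(V_-),\qquad U_+=B(U_-),
\end{equation}
where $A$ and $B$ are increasing diffeomorphisms from $(0,\infty)$ onto $(-\infty,0)$. They tell us how a radial light ray is relabeled when it crosses the shell.

For a static shell $R=b$, we have $T_\pm=s/\sqrt{F_\pm}$, and therefore
\begin{equation}\label{power_law}
V_+=-c\,V_-^{-1/k},\qquad U_+=-c'\,U_-^{-1/k},\qquad
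k\equiv\frac{\kappa_-}{\kappa_+}\sqrt{\frac{f_+(b)}{f_-(b)}} .
\end{equation}
The constants $c,c'>0$ can be given any values by rescaling the KS coordinates of either side. The exponent $k$ reduces to the parameters $k$ and $k_{dS}$ of Ref.~\cite{LY} in the two models considered there.

\subsection{Regular conformal charts}\label{SubSec:charts}

By a \emph{global conformal chart} we mean a continuous injective map $(\tilde V,\tilde U)$ from the space of symmetry spheres to $\mathbb R^2$ that sends radial light rays to coordinate lines. In each phase, it has the form
\begin{equation}\label{chart}
\tilde V=\Phi_n(V_n),\qquad \tilde U=\Psi_n(U_n),
\end{equation}
where we may take the functions to be increasing. Continuity at the shells means that
\begin{equation}\label{compat}
\Phi_n=\Phi_{n+1}\circ A_n,\qquad \Psi_n=\Psi_{n+1}\circ B_n\qquad\text{on }(0,\infty).
\end{equation}
The metric becomes
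\begin{equation}\label{W}
ds^2=-W\,d\tilde Ud\tilde V+r^2d\Omega^2,\qquad W=\frac{N_n(r)}{\Phi_n'\Psi_n'} .
\end{equation}

We call the chart \emph{regular} if, near every point, $\tilde V$ and $\tilde U$ are bi-Lipschitz functions of the KS coordinates valid there, which are the hatted ones on a second horizon. This requirement is deliberately weak: it only keeps $W$ locally away from zero and infinity. By Eq.~(\ref{W}), it is met whenever $W$ is continuous and positive, even if $W$ is defined on the horizons only as a limit. We call the chart \emph{smooth} or \emph{analytic} if the same functions are smooth or analytic with nonzero derivatives. Our non-existence results exclude all regular charts.

Now suppose that $\Phi_n$ and $\Psi_n$ are bounded smooth functions on $\mathbb R$, with positive derivatives, that satisfy Eq.~(\ref{compat}). We show that they define a global conformal chart in which the metric is continuous at the shells.

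Put $a_n=\Phi_n(0)$ and $d_n=\Psi_n(0)$. Eq.~(\ref{compat}) gives $\Phi_n(\pm\infty)=a_{n\pm1}$ and $\Psi_n(\pm\infty)=d_{n\pm1}$; at an end of the chain we take these as definitions. Thus $\mathcal M_n$ is mapped injectively into the rectangle $[a_{n-1},a_{n+1}]\times[d_{n-1},d_{n+1}]$, and it misses the past and future corners. Rectangles that are not consecutive meet at most in such a corner. Consecutive rectangles share $[a_n,a_{n+1}]\times[d_n,d_{n+1}]$. In this set the shell is a decreasing graph joining the left and right corners, which belong to neither phase. The image of $\mathcal M_n$ lies to the past of the graph and that of $\mathcal M_{n+1}$ to its future. The map is therefore injective.

Next, $s$ is the proper length of the shell as seen from either side, so
\begin{equation}\label{W_continuous}
W_-=-\left(\frac{d\tilde V}{ds}\frac{d\tilde U}{ds}\right)^{-1}=W_+
\end{equation}
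on the shell. Hence $W$ and $r$ are continuous there. They are smooth up to the shell from each side, and so they are locally Lipschitz. They cannot both be $C^1$ at a shell with nonzero surface stress, since the extrinsic curvature would then have no jump.

\section{The Analytic Global Chart for Static Shells}\label{Sec:Static}

In this section, the shells are static and there are no second horizons. We first give the chart for two phases and then for an arbitrary chain. After that, we examine the radial geodesics and identify the true content of the obstruction found in Ref.~\cite{LY}.

\subsection{Two phases}\label{SubSec:two}

We normalize the KS coordinates so that the shell is $U_\pm V_\pm=1$ and $c=c'=1$ in Eq.~(\ref{power_law}). We claim that an analytic global conformal chart is defined by
\begin{equation}\label{two_phase_chart}
V_-=P_-(\tilde V)\equiv\frac{\sin\tilde V}{\cos^{k}\tilde V}\quad\left(|\tilde V|<\frac{\pi}{2}\right),\qquad
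V_+=P_+(\tilde V)\equiv-\frac{\cos\tilde V}{\sin^{1/k}\tilde V}\quad\left(0<\tilde V<\pi\right),
\end{equation}
together with $U_\pm=P_\pm(\tilde U)$. Indeed,
\begin{equation}\label{P_prime}
P_-'(\theta)=\frac{\cos^2\theta+k\sin^2\theta}{\cos^{1+k}\theta}>0,\qquad
P_+'(\theta)=\frac{\cos^2\theta+k\sin^2\theta}{k\sin^{1+1/k}\theta}>0 ,
\end{equation}
so each $P_\pm$ is an analytic diffeomorphism from its interval onto $\mathbb R$. On the common interval $(0,\pi/2)$ we have $P_+=-P_-^{-1/k}$, which is Eq.~(\ref{power_law}). The inverses of $P_\pm$ thus satisfy Eq.~(\ref{compat}), and Sec.~\ref{SubSec:charts} proves the claim. The fractional powers are harmless because they are singular only at $|V_\pm|=\infty$, which is not in the spacetime.

The metric is given by
\begin{equation}\label{two_phase_metric}
W=N_\pm(r)\,P_\pm'(\tilde V)P_\pm'(\tilde U),\qquad H_\pm(r)=P_\pm(\tilde V)P_\pm(\tilde U).
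\end{equation}
For a Schwarzschild phase, $f=1-2M/r$, and for a de Sitter phase, $f=1-r^2/\ell^2$, the functions normalized by $H(b)=1$ are respectively
\begin{equation}
\begin{aligned}
H&=\frac{2M-r}{2M-b}\,e^{(r-b)/2M}, &\qquad N&=\frac{16M^2(2M-b)}{r}\,e^{(b-r)/2M},\\
H&=\frac{b+\ell}{b-\ell}\,\frac{r-\ell}{r+\ell}, &\qquad N&=\frac{b-\ell}{b+\ell}\,(r+\ell)^2 .
\end{aligned}
\end{equation}
This covers both models of Refs.~\cite{LY,LSY}. For $k=1$, Eq.~(\ref{two_phase_chart}) is the usual compactification by the inverse tangent.

\subsection{An arbitrary number of cycles}\label{SubSec:chain}

For a general chain, let $k_n$ be the exponent of the shell between $\mathcal M_n$ and $\mathcal M_{n+1}$. Define positive numbers $\lambda_n$ by
\begin{equation}\label{lambda}
\lambda_0=1,\qquad \lambda_{n+1}=\lambda_n/k_n ,
\end{equation}
with arbitrary positive values beyond the ends of the chain. Put $\theta_n=n\pi/2$, and let $w$ be a positive analytic function on $\mathbb R$ with $w(\theta_n)=1/\lambda_n$. Appendix~\ref{App:w} gives such a function explicitly for every sequence $\lambda_n$. With $x=\theta-\theta_n\in(-\pi/2,\pi/2)$, we define
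\begin{equation}\label{P_n}
P_n(\theta)\equiv\tan x\;\exp\int_0^x\frac{\lambda_nw(\theta_n+y)-1}{\sin y\cos y}\,dy,\qquad
(V_n,U_n)=\left(P_n(\tilde V),P_n(\tilde U)\right).
\end{equation}
We now show that this is an analytic global conformal chart.

The numerator of the integrand vanishes at $y=0$. Hence $P_n$ is analytic, with $P_n(\theta_n)=0$ and $P_n'(\theta_n)=1$. Differentiating, we obtain
\begin{equation}\label{log_derivative}
\frac{P_n'}{P_n}=\frac{\lambda_nw(\theta)}{\sin x\cos x}=(-1)^n\lambda_n\frac{w(\theta)}{\sin\theta\cos\theta}.
\end{equation}
The first form shows that $P_n'>0$ and that $P_n\to\pm\infty$ as $x\to\pm\pi/2$. The second shows that $\lambda_n^{-1}\ln P_n+\lambda_{n+1}^{-1}\ln|P_{n+1}|$ is constant on $(\theta_n,\theta_{n+1})$. Thus $P_{n+1}=-c_nP_n^{-1/k_n}$ for some $c_n>0$. Starting from $\mathcal M_0$ and moving along the chain in both directions, we rescale the KS coordinates of each new phase so that both constants in Eq.~(\ref{power_law}) equal $c_n$. Then $\Phi_n=\Psi_n=P_n^{-1}$ satisfy Eq.~(\ref{compat}), which completes the construction.

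The choice $w=\cos^2\theta+k\sin^2\theta$ reproduces Eq.~(\ref{two_phase_chart}). It also serves for the infinite chain in which two phases alternate across shells of the same radius.

\subsection{The radial geodesics}\label{SubSec:geodesics}

A timelike geodesic crosses a spacelike shell transversally, and it is continued by matching the tangential and normal components of its velocity. Since the metric is continuous in our chart, this matching is just the continuity of $(\dot{\tilde V},\dot{\tilde U})$, where the dot denotes $d/d\tau$. The Christoffel symbols are locally bounded. The trajectory therefore has a Lipschitz velocity at the shells, and it is analytic everywhere else, including the horizons.

Let $h(\theta)\equiv\sin\theta\cos\theta/w(\theta)$. By Eq.~(\ref{log_derivative}), we have in each phase
\begin{equation}\label{Killing}
\xi\equiv h(\tilde V)\partial_{\tilde V}-h(\tilde U)\partial_{\tilde U}
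=(-1)^n\lambda_n\left(V_n\partial_{V_n}-U_n\partial_{U_n}\right)=(-1)^n\frac{\lambda_n}{\kappa_n}\,\partial_{t_n}.
\end{equation}
So $\xi$ is one Killing vector for the whole chain. A radial geodesic obeys the same two first integrals in every cycle,
\begin{equation}\label{first_integrals}
W\dot{\tilde V}\dot{\tilde U}=1,\qquad
\frac W2\left[h(\tilde V)\dot{\tilde U}-h(\tilde U)\dot{\tilde V}\right]=\mathcal E ,
\end{equation}
with a single constant $\mathcal E$. The usual energy per unit mass in $\mathcal M_n$ is $|E_n|=\kappa_n|\mathcal E|/\lambda_n$. Eqs.~(\ref{power_law}) and (\ref{lambda}) then give $|E_+|=\sqrt{f_+(b)/f_-(b)}\,|E_-|$, which agrees with the energy shift of Refs.~\cite{HLY,LY}.

At a point of the horizon $V_n=0$ with $U_n\neq0$, solving Eq.~(\ref{first_integrals}) gives
\begin{equation}\label{slope}
\frac{d\tilde U}{d\tilde V}=\frac{\kappa_n^2\,N_n(r_h)\,U_n^2}{4E_n^2\,P_n'(\tilde U)} .
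\end{equation}
This slope is positive and finite for every $k$, whereas in the chart of Ref.~\cite{LY} it is zero or infinite in $\mathcal M_+$ unless $k=1$.

\subsection{The shape of the shell in a regular chart}\label{SubSec:shape}

The parameter $k$ nevertheless leaves a trace that no regular chart can remove. Consider any regular chart and the right end of a static shell, where $U_-\to0$ and $V_+\to0$. Regularity at these two horizons, together with Eq.~(\ref{power_law}) and $U_-V_-=\text{const}$, gives
\begin{equation}\label{shape}
\Phi_+(0)-\tilde V\asymp|V_+|\asymp V_-^{-1/k}\asymp U_-^{1/k}\asymp\left(\tilde U-\Psi_-(0)\right)^{1/k}
\end{equation}
along the shell. Thus $k$ can be read off from every regular diagram, and for $k\ne1$ the shell ends tangentially to a null direction. For $k=1$, Eq.~(\ref{two_phase_chart}) puts it on the line $\tilde U+\tilde V=\pi/2$. We conclude that \emph{a regular chart with a straight shell exists if and only if $k=1$}. The chart of Ref.~\cite{LY} keeps the shell straight, which explains why it has to fail at a horizon.

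\section{The Existence Criterion for Arbitrary Spacelike Shells}\label{Sec:Criterion}

We now allow moving shells and second horizons. We first derive the criterion in terms of the maps (\ref{transfer}), and then evaluate it for shells of bounded motion and for static shells.

\subsection{The necessary and sufficient condition}\label{SubSec:criterion}

Our main result is that \emph{a chain admits a regular global conformal chart if and only if the following two conditions hold at every shell:}
\begin{itemize}
\item[(C1)] \emph{If $\mathcal M_-$ has a second horizon, the maps $\hat V_-\mapsto V_+$ and $\hat U_-\mapsto U_+$ given by Eqs.~(\ref{hatted}) and (\ref{transfer}) are bi-Lipschitz on some interval $(-\epsilon,0)$.}
\item[(C2)] \emph{If $\mathcal M_+$ has a second horizon, the maps $\hat V_+\mapsto V_-$ and $\hat U_+\mapsto U_-$ are bi-Lipschitz on some interval $(0,\epsilon)$.}
\end{itemize}
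\emph{A smooth chart exists if and only if these maps extend smoothly to zero with nonzero derivatives. For analytic shells, the same holds with ``analytic'' in place of ``smooth''. In particular, a chain without second horizons always has a smooth chart.}

We begin with necessity. Consider the light rays of constant $V_-$ as $V_-\to\infty$. Before reaching the shell, they accumulate on the second horizon $\hat V_-=0$ of $\mathcal M_-$. After crossing it, they accumulate on the horizon $V_+=0$ of $\mathcal M_+$. The coordinate $\tilde V$ has one value on each ray. Regularity at a point of the first of these horizons makes this value a bi-Lipschitz function of $\hat V_-$. Regularity at a point of the other makes it a bi-Lipschitz function of $V_+$. Composing one function with the inverse of the other gives (C1) for $V$. The rays of constant $U$ give the other half of (C1), and reversing time gives (C2). The same compositions are smooth or analytic diffeomorphisms if the chart is smooth or analytic.

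For sufficiency, we construct the space $L$ of the rays of constant $V$. Take one real line with coordinate $V_n$ for each phase, and identify $V_n>0$ with $V_{n+1}=A_n(V_n)<0$. If $\mathcal M_n$ is the last phase, add an auxiliary line with $V_{n+1}=\hat V_n$ for $V_n>0$. If it is the first, add one with $V_{n-1}=\hat V_n$ for $V_n<0$. For an end phase without a second horizon, we use $\gamma=1$ in this step.

The space $L$ consists of the points $V_n=0$ arranged in order, with one open interval between each consecutive pair and an open half-line at each end of the list. It is therefore homeomorphic to $\mathbb R$. The coordinates $V_n$ form a smooth atlas on it, which is analytic if the shells are analytic. Choose a smooth Riemannian metric on $L$. In the analytic case choose an analytic one; it exists by Grauert's theorem that every second countable Hausdorff real-analytic manifold embeds analytically in a Euclidean space \cite{Grauert}. Let $\Phi$ be the signed arc length on $L$, and let $\Phi_n$ be its expression in the coordinate $V_n$. Then $\Phi_n'>0$ and Eq.~(\ref{compat}) holds. The function $\Phi_n$ of each phase is bounded, because its line has a neighbor on both sides. We construct $\Psi_n$ from the maps $B_n$ in the same way.

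By Sec.~\ref{SubSec:charts}, these functions give a global conformal chart that is smooth, or analytic, away from the second horizons. It remains to examine those. Near $V_n=+\infty$ we have
\begin{equation}
\tilde V=\Phi_{n+1}\left(V_{n+1}(\hat V_n)\right),
\end{equation}
where $\Phi_{n+1}$ is a diffeomorphism near zero. The inner map has the required regularity by (C1), or it is the identity if the line $n+1$ is auxiliary. Near $V_n=-\infty$ we use $\Phi_{n-1}$ and (C2) instead. The same argument applies to $\tilde U$, and this completes the proof.

\subsection{Shells of bounded motion and static shells}\label{SubSec:explicit}

We say that a shell has \emph{bounded motion} if $R'$ is bounded and $R$ stays in a compact interval on which both $F_\pm$ are positive. This includes shells that oscillate about an equilibrium radius. We show that for such a shell
\begin{equation}\label{crit_moving}
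\text{(C1)}\iff\sup_{s}\left|\kappa_{c-}T_--\kappa_+T_+\right|<\infty,\qquad
\text{(C2)}\iff\sup_{s}\left|\kappa_{c+}T_+-\kappa_-T_-\right|<\infty,
\end{equation}
whenever the corresponding second horizon is present.

The functions $\rho_\pm$ are bounded along the shell. On either side, the combinations $T'+\rho'$ and $T'-\rho'$ take the values $(\sqrt{F+R'^2}\pm R')/F$, so they stay between two positive constants. In particular, $s$ ranges over $\mathbb R$. Eq.~(\ref{shell}) then gives
\begin{equation}\label{derivative_ratio}
\frac{dV_+}{d\hat V_-}=\frac{\kappa_+(T_+'-\rho_+')}{\kappa_{c-}(T_-'+\rho_-')}\,\frac{V_+}{\hat V_-}
\asymp e^{\kappa_{c-}T_--\kappa_+T_+},\qquad
\frac{dU_+}{d\hat U_-}\asymp e^{-(\kappa_{c-}T_--\kappa_+T_+)}.
\end{equation}
Condition (C1) asks that the first derivative stay between positive constants as $s\to+\infty$, and the second as $s\to-\infty$. This is the first equivalence. The second follows by reversing time.

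For a static shell, $T_\pm=s/\sqrt{F_\pm}$ is linear in $s$, and so
\begin{equation}\label{crit_static}
\text{(C1)}\iff\frac{\kappa_{c-}}{\sqrt{-f_-(b)}}=\frac{\kappa_+}{\sqrt{-f_+(b)}},\qquad
\text{(C2)}\iff\frac{\kappa_{c+}}{\sqrt{-f_+(b)}}=\frac{\kappa_-}{\sqrt{-f_-(b)}} .
\end{equation}
Equivalently, the two conditions are $\gamma_-=1/k$ and $\gamma_+=k$.

By Eq.~(\ref{Killing}), the surface gravities of the two horizons of $\mathcal M_n$ with respect to $\xi$ are $\lambda_n$ and $\gamma_n\lambda_n$. For a chain of static shells, the criterion thus reads
\begin{equation}\label{crit_chain}
\gamma_n\lambda_n=\lambda_{m}\quad\text{for every phase $\mathcal M_n$ with a second horizon and each neighbor $\mathcal M_m$.}
\end{equation}
Suppose that this holds, and use the same relation to fix the free values of $\lambda_m$ next to the ends of the chain. Then, in the chart (\ref{P_n}), $\hat V_n$ is a constant multiple of $P_{n+1}(\tilde V)$ for $V_n>0$ and of $P_{n-1}(\tilde V)$ for $V_n<0$, and likewise for $\hat U_n$. The chart is therefore analytic at the second horizons too. We conclude that \emph{for static shells, either the explicit chart (\ref{P_n}) is analytic at every horizon, or no regular chart exists}. For two phases, Appendix~\ref{App:Holder} finds the best regularity that remains possible in the latter case.

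\section{The Two Transitions with a Cosmological Constant}\label{Sec:Applications}

In this section, we apply the criterion to black holes with
\begin{equation}\label{Kottler}
f=1-\frac{2M}{r}-\frac{\Lambda r^2}{3},\qquad M>0,\qquad 9\Lambda M^2<1 .
\end{equation}
We first treat the black-to-white hole bounce, next null infinity, and lastly the de Sitter core. For $\Lambda\le0$ there is no second horizon. For $\Lambda>0$ we have $f=-\Lambda(r-r_h)(r-r_c)(r+r_h+r_c)/3r$ with $r_h<r_c$, so that
\begin{equation}\label{gamma_Kottler}
\gamma=\frac{2+r_h/r_c}{2+r_c/r_h}<1 .
\end{equation}
This inequality is no obstruction for a single phase, which is charted analytically at both horizons by $P_-$ with $k=1/\gamma$. The obstruction below is created by the shell.

\subsection{The black-to-white hole bounce}\label{SubSec:bounce}

If $\Lambda_\pm\le0$, Sec.~\ref{SubSec:criterion} provides a smooth chart. We now show that \emph{if $\Lambda_\pm>0$, no regular global conformal chart exists, for any masses and any motion of the shell}.

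Since $1/f$ is integrable at $r=0$, the function $H$ is bounded on the trapped side. Along the shell we therefore have
\begin{equation}\label{UV_bounded}
U_-V_-\le C,\qquad U_+V_+\le C ,
\end{equation}
where $C$ denotes a positive constant that may change from one use to the next. Toward the right end of the shell, $V_-\to\infty$, $U_-\to0$, $V_+\to0$ and $U_+\to-\infty$. If a regular chart exists, (C1) and (C2) give there
\begin{equation}\label{lower_bounds}
|V_+|^{-1}\le C\,V_-^{\gamma_-},\qquad U_-^{-1}\le C\,|U_+|^{\gamma_+}.
\end{equation}
Using Eqs.~(\ref{UV_bounded}) and (\ref{lower_bounds}) alternately, we obtain
\begin{equation}\label{loop}
V_-\le C\,U_-^{-1}\le C\,|U_+|^{\gamma_+}\le C\,|V_+|^{-\gamma_+}\le C\,V_-^{\gamma_-\gamma_+}.
\end{equation}
As $V_-\to\infty$, this requires
\begin{equation}\label{product}
\gamma_-\gamma_+\ge1 ,
\end{equation}
which contradicts Eq.~(\ref{gamma_Kottler}). A chart of a larger spacetime would restrict to the one considered here, so the conclusion also holds for longer chains and for any extension beyond the cosmological horizons.

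The failure is visible in the geodesics. Take a conformal chart that is regular away from the horizons. Suppose that a timelike radial geodesic meets the horizon $V_+=0$, away from the bifurcation sphere, with a positive finite slope. Measured from the crossing point, we then have $|\Delta\tilde V|\asymp|\Delta\tilde U|\asymp|\Delta U_+|\asymp|V_+|$. Comparisons of this kind at the four horizons $V_+=0$, $\hat V_-=0$, $U_-=0$ and $\hat U_+=0$ already imply Eq.~(\ref{lower_bounds}). Hence, on at least one of them, no such geodesic is drawn with a positive finite slope.

The bound (\ref{product}) holds for any two phases with second horizons whenever Eq.~(\ref{UV_bounded}) holds along the shell, and it is sharp. The lukewarm charged black hole \cite{Romans} has $f=(1-M/r)^2-r^2/\ell^2$ with $\ell>4M$. Its event and cosmological horizons satisfy $r_h+r_c=\ell$, and $f'=2(\ell-2r)/\ell^2$ at both, so $\gamma=1$. Two identical copies joined by a static shell have $k=1$, and they satisfy Eq.~(\ref{crit_static}).

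\subsection{The obstruction at null infinity}\label{SubSec:scri}

For $\Lambda=0$, one may ask for a chart that is also regular at null infinity, as in Ref.~\cite{HL}. This means that the component $W/r^2$ of the rescaled metric $r^{-2}ds^2$ stays between positive constants there. We show that \emph{no chart of a Schwarzschild black-to-white hole bounce is regular at both the horizons and null infinity, for any masses and any motion of the shell}.

By Eqs.~(\ref{H}) and (\ref{KS_metric}), $NH'$ is constant, so $W\,d\tilde V$ is a constant multiple of $dr$ along an outgoing ray. Regularity at the future null infinity of $\mathcal M_-$ then gives $\Phi_-(\infty)-\tilde V\asymp1/r\asymp1/\ln V_-$. Since $\Phi_-(\infty)=\Phi_+(0)$, regularity at $V_+=0$ yields the first of the relations
\begin{equation}\label{log}
|V_+|^{-1}\asymp\ln V_-,\qquad U_-^{-1}\asymp\ln|U_+| .
\end{equation}
The second follows in the same way from the past null infinity of $\mathcal M_+$. They imply Eq.~(\ref{lower_bounds}) with $\gamma_\pm=1/2$, and Eq.~(\ref{loop}) again gives a contradiction.

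For a shell of bounded motion, the first relation in Eq.~(\ref{log}) is impossible by itself. Indeed $T_\pm\asymp s$, so $|V_+|^{-1}$ grows at least like a positive power of $V_-$, whatever the phase $\mathcal M_+$ is. The Schwarzschild-to-de Sitter transition of Ref.~\cite{LY} therefore has the same obstruction. The singular behavior of Eq.~(\ref{two_phase_chart}) at null infinity cannot be avoided in either model.

\subsection{The transition to a de Sitter core}\label{SubSec:dS}

Let $\mathcal M_-$ be given by Eq.~(\ref{Kottler}), and let $f_+=1-r^2/\ell^2$ with $\ell<r_h$. The static side of the de Sitter phase ends at a regular center, so (C2) is void. For $\Lambda\le0$, (C1) is void as well, and a smooth chart exists for every shell.

For $\Lambda>0$ and a static shell with $\ell<b<r_h$, we insert $\kappa_+=1/\ell$ in Eq.~(\ref{crit_static}). A regular chart exists if and only if
\begin{equation}\label{special_b}
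\kappa_{c-}^2\left(b^2-\ell^2\right)=\frac{2M}{b}+\frac{\Lambda b^2}{3}-1 .
\end{equation}
The left side increases from zero at $b=\ell$. The right side is $-f_-(b)$, which decreases to zero at $b=r_h$, because $f_-'$ is decreasing and $f_-'(r_h)>0$. Hence \emph{exactly one radius of the static shell admits a regular global conformal chart}, and for that radius the chart is Eq.~(\ref{two_phase_chart}).

\section{Conclusions}\label{Sec:Conclusion}

In this article, we have determined when a spacetime built from static spherical phases and spacelike thin shells has a regular global conformal chart. A shell alone never obstructs such a chart. An obstruction arises only when one family of light rays accumulates on two different horizons, one on each side of the shell, and conditions (C1) and (C2) say that these horizons must then label the rays compatibly. For the two models of Ref.~\cite{LY} the conditions are void, in agreement with Ref.~\cite{LSY}, and Eqs.~(\ref{two_phase_chart}) and (\ref{P_n}) give an analytic chart for any number of cycles. For $\Lambda>0$, the bounce never has a regular chart, and the de Sitter core with a static shell has one only at the radius (\ref{special_b}).

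Our analysis assumes nondegenerate horizons and shells that cross the whole trapped region. The existence statements cover each phase up to and including its second horizon, while the non-existence statements hold for every extension. Degenerate horizons, timelike shells, and spacelike shells that leave the trapped region give different spaces of light rays, and we have not classified them.

\appendix

\section{The interpolating function $w$}\label{App:w}

Let $\lambda_n>0$ be given for all integers $n$. With $S(x)\equiv\sin(2x)/(2x)$ and $m_n\equiv|n|+|\ln\lambda_n|$, we set
\begin{equation}\label{w_series}
w(\theta)=\sum_{n=-\infty}^{\infty}\frac{1}{\lambda_n}\,S(\theta-\theta_n)^2\,e^{-m_n(\theta-\theta_n)^2}.
\end{equation}
The function $S$ is entire and bounded on every horizontal strip. For $\theta$ in a compact subset of $\mathbb C$, we have $\mathrm{Re}\,(\theta-\theta_n)^2\ge1$ for all large $|n|$. The $n$th term is then at most $C\lambda_n^{-1}e^{-m_n}\le Ce^{-|n|}$ in modulus. The series thus converges locally uniformly, and $w$ is entire.

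For real $\theta$ that is not a multiple of $\pi/2$, every term is positive. At $\theta=\theta_n$ only the $n$th term survives, and it equals $1/\lambda_n$. Hence $w$ has all the properties used in Sec.~\ref{SubSec:chain}.

\section{The best possible chart when the criterion fails}\label{App:Holder}

Consider two phases with second horizons, joined by a static shell and normalized as in Sec.~\ref{SubSec:two}. Call a chart $\alpha$-H\"older if the functions that we required to be bi-Lipschitz in Sec.~\ref{SubSec:charts}, and their inverses, are locally H\"older continuous with exponent $\alpha$. Put $q_-\equiv\gamma_-k$ and $q_+\equiv\gamma_+/k$. We show that the largest attainable exponent is
\begin{equation}\label{alpha}
\alpha_*=\min\left\{q_-,\,q_-^{-1},\,q_+,\,q_+^{-1}\right\}^{1/2}.
\end{equation}

By Eqs.~(\ref{hatted}) and (\ref{power_law}), the rays crossing the shell have $|\hat V_-|=|V_+|^{q_-}$ and $\hat V_+=V_-^{q_+}$. Let $\delta=\Phi_+(0)-\tilde V$. In an $\alpha$-H\"older chart, as $V_+\to0$ from below,
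\begin{equation}
|\hat V_-|\le C\delta^{\alpha}\le C|V_+|^{\alpha^2},\qquad
|V_+|\le C\delta^{\alpha}\le C|\hat V_-|^{\alpha^2}.
\end{equation}
These give $\alpha^2\le q_-$ and $\alpha^2\le1/q_-$. The same argument applies to $q_+$, so $\alpha\le\alpha_*$.

To attain the bound, put $p_\pm=q_\mp^{-1/2}$ and define
\begin{equation}
V_-=\frac{\sgn(\sin\tilde V)\,|\sin\tilde V|^{p_-}}{\cos^{kp_+}\tilde V},\qquad
V_+=-\frac{\sgn(\cos\tilde V)\,|\cos\tilde V|^{p_+}}{\sin^{p_-/k}\tilde V},
\end{equation}
on the intervals of Eq.~(\ref{two_phase_chart}), with the same formulas for $U_\pm$. These are increasing homeomorphisms onto $\mathbb R$ that satisfy Eq.~(\ref{power_law}), so they define a global conformal chart by the injectivity argument of Sec.~\ref{SubSec:charts}. The chart is analytic away from the horizons. Near each horizon, the relevant KS coordinate has the form $\sgn(y)|y|^{p}$, where $y$ is an analytic function of $\tilde V$ or $\tilde U$ with a simple zero. The exponent $p$ equals $q_\mp^{-1/2}$ for $V_\pm$ and $U_\pm$, and $q_\pm^{1/2}$ for $\hat V_\pm$ and $\hat U_\pm$. Such a function and its inverse are H\"older continuous with exponent $\min(p,1/p)\ge\alpha_*$, which proves Eq.~(\ref{alpha}). For the symmetric bounce with $\Lambda>0$, we have $k=1$ and $\alpha_*=\sqrt{\kappa_c/\kappa}$.

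\end{document}
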